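\documentclass[10pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\orb}[1]{\overline{Orb\,(#1)}}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\nexpl}{NEL}
\DeclareMathOperator{\nexpd}{ONED}

\title{A proof of Szabados's conjecture on nonexpansive lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Szabados conjectured that the nonexpansive lines of a two-dimensional
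configuration that is not fully periodic can be read off any minimal periodic
decomposition: they should be the lines spanned by the periods of its
components. We prove this conjecture in full, and we show that each of these
lines is one-sided nonexpansive in both orientations. The proof rests on the
Hales--Jewett theorem. It allows coefficients in any abelian group, and it
extends to decompositions on $\Z^d$ whose components have $d-1$ independent
periods. When only $k\leq d-2$ independent periods are required, the
corresponding statement is false.
\end{abstract}

\maketitle

\section{Introduction}

Kari and Szabados \cite{KS} discovered that an integer configuration satisfying
a non-trivial linear relation, and in particular one of low pattern complexity,
is a finite sum of periodic configurations. Their theorem and the nonexpansive
subdynamics of Cyr and Kra \cite{CK} underlie much of the later work on Nivat's
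conjecture \cite{Sz,KM,Colle1,CG}. Each of the two approaches singles out
finitely many lines: the lines of periods of a shortest decomposition, and the
nonexpansive lines. Every line of the second kind is of the first kind, and
Szabados \cite{Thesis} conjectured that the two families coincide. The purpose
of this paper is to prove that they do.

We first fix the terminology, in any dimension $d\geq 2$.

\subsection{Symbolic dynamics}

A \emph{configuration} with values in a set $\A$ is a family
$\eta=(\eta_g)_{g\in\Z^d}\in\A^{\Z^d}$. It is \emph{finitary} if it takes
finitely many values. The group $\Z^d$ acts by $(T^u\eta)_g=\eta_{g-u}$. We write
$\per(\eta)$ for the stabiliser of $\eta$ and call its non-zero elements
\emph{periods}. A configuration with $k$ linearly independent periods is
\emph{$k$-periodic}; for $k=1$ we say \emph{periodic}, and for $k=d$ \emph{fully
periodic}. Given a subspace $V\subset\R^d$, we say that $\eta$ is
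\emph{$V$-periodic} if $\per(\eta)\cap V$ spans $V$.

For finitary $\eta$, the closure $\orb{\eta}$ of the orbit of $\eta$ in the
product of discrete topologies is compact and invariant. Each period of $\eta$
is a period of all its points.

\subsection{Nonexpansive lines}

Lines and hyperplanes always contain the origin. Let $\eta$ be finitary. For a
subspace $V\subset\R^d$, let $V^t$ be the set of points of $\Z^d$ at distance at
most $t$ from $V$. As in Boyle and Lind \cite{BL}, $V$ is \emph{expansive} on
$\orb{\eta}$ if, for some $t$, distinct points of $\orb{\eta}$ never agree on
$V^t$, and \emph{nonexpansive} otherwise.

A hyperplane $V$ bounds two closed half-spaces, which we identify with their
sets of integer points. Such a half-space $H$ is \emph{nonexpansive} on
$\orb{\eta}$ if two distinct points of $\orb{\eta}$ agree on $H$. In that case
$V$ is nonexpansive, because every $V^t$ lies in a translate of $H$.

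For $d=2$, we denote the set of nonexpansive lines by $\nexpl(\eta)$. An oriented
line $\pmb{\ell}$ is a \emph{one-sided nonexpansive direction} \cite{CK} if the
half plane on its left is nonexpansive. These directions form the set
$\nexpd(\eta)$, and $-\pmb{\ell}$ stands for $\pmb{\ell}$ with its orientation
reversed.

\subsection{The algebraic viewpoint}

Let $G$ be an abelian group. Laurent polynomials in $X=(x_1,\ldots,x_d)$ with
integer coefficients act on $G^{\Z^d}$ by letting the monomial $X^u$ act as
$T^u$. A polynomial $\varphi$ \emph{annihilates} $\eta$ if $\varphi\eta=0$. Thus
$h\in\per(\eta)$ exactly when $X^h-1$ annihilates $\eta$.

A \emph{$k$-periodic decomposition} of $\eta$ over $G$ is an identity
$\eta=\eta_1+\cdots+\eta_m$ in which $m\geq 1$ and every $\eta_i\in G^{\Z^d}$ is
$k$-periodic. The components need not be finitary, even if $\eta$ is. The
decomposition is \emph{minimal} if $m$ is as small as possible. For $k=1$ we
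speak of a \emph{periodic decomposition}, and the least $m$ is the \emph{order}
of $\eta$ over $G$.

\begin{theorem}[Kari and Szabados \cite{KS}]\label{thm:KS}
A finitary configuration $\eta\in\Z^{\Z^d}$ that is annihilated by a non-zero
Laurent polynomial has a periodic decomposition over $\Z$.
\end{theorem}

Herva and Kari \cite{HK} give a criterion, in terms of annihilators, for the
existence of a $k$-periodic decomposition.

\begin{conjecture}[Szabados \cite{Thesis}]\label{conj}
Let $\eta\in\Z^{\Z^2}$ be finitary and not fully periodic, with a minimal
periodic decomposition $\eta=\eta_1+\cdots+\eta_m$ over $\Z$. Then a line belongs
to $\nexpl(\eta)$ if and only if it contains a period of some $\eta_i$.
\end{conjecture}

The case $m=2$ follows from a lemma of Franks and Kra \cite{FK}, as is observed in
\cite{Colle2}. Colle \cite{Colle1} proved the conjecture, together with the
symmetry of $\nexpd(\eta)$ under reversal, when $\eta$ has low convex pattern
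complexity and all non-periodic points of $\orb{\eta}$ have the same order. The
strongest earlier result known to us is also due to Colle \cite{Colle2}: the
conjecture holds provided that $\orb{x}$ contains a periodic configuration for
every $x\in\orb{\eta}$. This covers low convex pattern complexity, but it leaves
out, for example, every non-periodic uniformly recurrent configuration. These
results were recently used by Colle and Garibaldi \cite{CG} in their work on
Nivat's conjecture. Concerning orientations, Kari and Moutot \cite{KM} showed
that if $\eta$ is as in Theorem~\ref{thm:KS} and $d=2$, then $\nexpd(x)$ is
symmetric for \emph{some} $x\in\orb{\eta}$.

\subsection{Our contributions}

It is easy to find two points in the orbit closure of a single component that
agree on a half plane. The problem is to do so while keeping all the other
components fixed. Our first result, which involves no algebra, says that this is
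possible. In it, a tuple of configurations is regarded as one configuration over
the product alphabet.

\begin{theorem}\label{thm:lift}
Let $\eta_1,\ldots,\eta_m$ be finitary configurations on $\Z^d$. Suppose that the
periods of $\eta_1$ span a hyperplane $V$ and that each of
$\eta_2,\ldots,\eta_m$ has a period outside $V$. Let $H$ be either half-space
bounded by $V$. Then the orbit closure of $(\eta_1,\ldots,\eta_m)$ contains two
points
\[
(x,y_2,\ldots,y_m)\quad\text{and}\quad(x',y_2,\ldots,y_m)
\]
with $x\neq x'$ and $x|_H=x'|_H$.
\end{theorem}

From it we obtain Conjecture~\ref{conj} in a stronger form.

\begin{theorem}\label{thm:plane}
Let $G$ be an abelian group. Let $\eta\in G^{\Z^2}$ be finitary and not fully
periodic, with a minimal periodic decomposition $\eta=\eta_1+\cdots+\eta_m$ over
$G$. For every line $\ell$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\ell$ contains a period of some $\eta_i$;
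\item $\ell\in\nexpl(\eta)$;
\item both orientations of $\ell$ belong to $\nexpd(\eta)$.
\end{enumerate}
Moreover, $|\nexpl(\eta)|=m$.
\end{theorem}

In particular, the configuration $x$ in the theorem of Kari and Moutot can be
taken to be $\eta$ itself.

\begin{corollary}
If a finitary $\eta\in\Z^{\Z^2}$ is annihilated by a non-zero Laurent polynomial,
then $\pmb{\ell}\in\nexpd(\eta)$ if and only if $-\pmb{\ell}\in\nexpd(\eta)$.
\end{corollary}

\begin{proof}
If $\eta$ is fully periodic, then $\nexpd(\eta)$ is empty. Otherwise, combine
Theorems~\ref{thm:KS} and~\ref{thm:plane}.
\end{proof}

It is shown in \cite{Colle2} that a minimal decomposition over $\Z$ stays minimal
modulo a suitably chosen prime. In fact any modulus that separates the letters
will do.

\begin{corollary}
In the setting of Theorem~\ref{thm:plane}, let $\pi\colon G\to G'$ be a
homomorphism of abelian groups that is injective on the set of values of $\eta$.
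Then $\pi\eta=\pi\eta_1+\cdots+\pi\eta_m$ is a minimal periodic decomposition over
$G'$.
\end{corollary}

\begin{proof}
The configuration $\pi\eta$ is $\eta$ with its letters renamed. By
Theorem~\ref{thm:plane}, its order is $|\nexpl(\pi\eta)|=|\nexpl(\eta)|=m$.
\end{proof}

Theorem~\ref{thm:plane} is the case $d=2$ of the following result.

\begin{theorem}\label{thm:main}
Let $G$ be an abelian group and $d\geq 2$. Let $\eta\in G^{\Z^d}$ be finitary and
not fully periodic, with a minimal $(d-1)$-periodic decomposition
$\eta=\eta_1+\cdots+\eta_m$ over $G$. Then the periods of each $\eta_i$ span a
hyperplane $V_i$, the hyperplanes $V_1,\ldots,V_m$ are distinct, and for every
hyperplane $V$ the following are equivalent:
\begin{enumerate}[(i)]
\item $V\in\{V_1,\ldots,V_m\}$;
\item $V$ is nonexpansive on $\orb{\eta}$;
\item both half-spaces bounded by $V$ are nonexpansive on $\orb{\eta}$.
\end{enumerate}
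\end{theorem}

For minimal $k$-periodic decompositions with $k<d-1$, one might still expect the
periods of each component to lie in some nonexpansive hyperplane. Even this
fails, for every such $k$.

\begin{theorem}\label{thm:counter}
Let $1\leq k\leq d-2$. There are a finitary $\eta\in\Z^{\Z^d}$ and a
$k$-dimensional subspace $W\subset\R^d$ such that:
\begin{enumerate}[(i)]
\item $\eta$ is a sum of finitely many finitary $k$-periodic configurations;
\item every periodic decomposition of $\eta$ over $\Z$ has a component all of
whose periods lie in $W$; in particular, $\eta$ is not fully periodic;
\item $W$, and hence every hyperplane containing $W$, is expansive on
$\orb{\eta}$.
\end{enumerate}
\end{theorem}

Taking $k=1$, we see that the analogue of Conjecture~\ref{conj} is false in every
dimension $d\geq 3$. We add that, over a finite field, a configuration can have a
non-zero annihilator and no periodic decomposition. We make no claim about such
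configurations.

Several ingredients come from earlier work. Reducing the components to a finite
alphabet, and isolating one of them by a product of difference polynomials, are
steps taken in \cite{Colle2}. Lemmas~\ref{lem:vdw} and~\ref{lem:pair} are
elementary forms of the IP van der Waerden theorem and of the link between
proximality and IP sets, due to Furstenberg and Weiss \cite{FW,Fur}. The way we
use a monochromatic pattern to make a translation invisible to several components
at once is akin to the lower bound of Chandra, Furst and Lipton \cite{CFL} for
multi-party protocols. The example in Theorem~\ref{thm:counter} adapts the
classical divide-and-conquer solution of the firing squad problem \cite{Min};
reversible solutions of that problem were given by Imai and Morita \cite{IM}.

\section{Background}

This section collects four lemmas of a standard nature. We prove them in the form
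in which they are needed, assuming only the Hales--Jewett theorem.

\subsection{Expansive hyperplanes}

The first lemma is the known half of the conjecture; compare \cite{Sz}.

\begin{lemma}\label{lem:easy}
Let $\eta\in G^{\Z^d}$ be finitary and annihilated by
$\varphi=(X^{h_1}-1)\cdots(X^{h_m}-1)$. Then every hyperplane $V$ containing none
of $h_1,\ldots,h_m$ is expansive on $\orb{\eta}$.
\end{lemma}

\begin{proof}
Let $t_i>0$ be the distance from $h_i$ to $V$ and let $t=t_1+\cdots+t_m$. Since
$\varphi$ annihilates the difference of any two points of $\orb{\eta}$, it is
enough to show that a configuration $\delta$ which is annihilated by $\varphi$
and vanishes on $V^t$ is zero. We use induction on $m$, the case $m=0$ being
trivial. The configuration $(X^{h_m}-1)\delta$ vanishes on $V^{t-t_m}$ and is
annihilated by the product of the other factors, so it is zero. Hence
$h_m\in\per(\delta)$. Every coset of $\Z h_m$ meets $V^t$, and so $\delta=0$.
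\end{proof}

\subsection{Polynomial configurations}

\begin{lemma}\label{lem:poly}
Let $V$ be a hyperplane and let $\zeta\in G^{\Z^d}$ be $V$-periodic. Suppose that
$\varphi\zeta$ is fully periodic, where $\varphi$ is a product of factors $X^h-1$
with $h\notin V$. Let $L\colon\Z^d\to\Z$ be a surjective homomorphism with kernel
$V\cap\Z^d$. Then there is $r\geq1$ such that, for every sufficiently divisible
$N\geq 1$ and every $g\in\{0,\ldots,N-1\}^d$,
\begin{equation}\label{eq:newton}
\zeta_{g+Nu}=\sum_{s=0}^{r-1}\binom{L(u)}{s}a_{g,s}\qquad(u\in\Z^d)
\end{equation}
for some $a_{g,s}\in G$. Consequently:
\begin{enumerate}[(i)]
\item the values of $\zeta$ lie in a finitely generated subgroup of $G$;
\item if $G$ is a torsion group, then $\zeta$ is fully periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
After multiplying $\varphi$ by one more factor, we have
$(X^{h_1}-1)\cdots(X^{h_r}-1)\zeta=0$ with all $h_i\notin V$. Put
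$\Lambda=\per(\zeta)\cap V$. Each group $\Lambda+\Z h_i$ has finite index in
$\Z^d$. Take any $N$ such that $N\Z^d$ lies in all of them. Then
$N(V\cap\Z^d)\subset\Lambda$.

Fix $v$ with $L(v)=1$. On $\Lambda$-invariant configurations, $X^{Nv}-1$ acts as
$X^{n_ih_i}-1$ for some integer $n_i$, and this is a multiple of $X^{h_i}-1$.
Therefore $(X^{Nv}-1)^r\zeta=0$, that is, the $r$-th difference of
$n\mapsto\zeta_{g+nNv}$ vanishes. Since $\zeta_{g+Nu}=\zeta_{g+L(u)Nv}$, Newton's
interpolation formula gives \eqref{eq:newton}.

There are finitely many $a_{g,s}$, which proves (i). If they are all killed by an
integer $q\geq1$, then (ii) follows, because $n\mapsto\binom{n}{s}\bmod q$ has
period $q\,s!$.
\end{proof}

\subsection{Recurrence}

By a \emph{subsum} of integers $n_1,\ldots,n_r$ we mean a number
$\sum_{s\in I}n_s$ with $\emptyset\neq I\subset\{1,\ldots,r\}$.

\begin{theorem}[Hales and Jewett \cite{HJ}]\label{thm:HJ}
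For all $m,q\geq1$ there is $r\geq 1$ with the following property. For every
colouring of $\{1,\ldots,m\}^r$ with $q$ colours, there are a non-empty set
$I\subset\{1,\ldots,r\}$ and words $\omega^1,\ldots,\omega^m$ of the same colour
which agree outside $I$ and satisfy $\omega^j_s=j$ for all $s\in I$.
\end{theorem}

\begin{lemma}\label{lem:vdw}
Let an abelian group $\Lambda$ be finitely coloured and let
$\lambda_2,\ldots,\lambda_m\in\Lambda$. There is $r\geq1$ such that, for all
integers $n_1,\ldots,n_r$, one can find $g\in\Lambda$ and a subsum $n$ of
$n_1,\ldots,n_r$ for which $g,\,g+n\lambda_2,\ldots,\,g+n\lambda_m$ have the same
colour.
\end{lemma}

\begin{proof}
Put $\lambda_1=0$ and take $r$ from Theorem~\ref{thm:HJ}. Give a word $\omega$
the colour of $\sum_s n_s\lambda_{\omega_s}$. With $I$ and $\omega^j$ as in that
theorem, set $g=\sum_{s\notin I}n_s\lambda_{\omega^1_s}$ and
$n=\sum_{s\in I}n_s$. Then $\omega^j$ has the colour of $g+n\lambda_j$.
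\end{proof}

In the next lemma, $\mathcal{B}$ is a finite set and $\sigma$ is the left shift
on $\mathcal{B}^{\Z}$, given by $(\sigma a)_n=a_{n+1}$.

\begin{lemma}\label{lem:pair}
Let $z\in\mathcal{B}^{\Z}$ be non-periodic, with orbit closure $Z$. There are
distinct $a,b\in Z$ such that:
\begin{enumerate}[(i)]
\item $a_n=b_n$ for all $n\geq0$;
\item for all $l,r\geq1$ there are positive integers $n_1,\ldots,n_r$ such that
$\sigma^na$ agrees with $b$ on $[-l,l]$ for every subsum $n$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
The limit points of $\sigma^nz$ as $n\to+\infty$ form a non-empty subshift of
$Z$. Let $M$ be a minimal subshift contained in it.

We claim that for every $k\geq0$ there are $a\in Z$ and $b\in M$ which agree on
$[0,k]$ and differ at $-1$. Suppose that this fails for some $k$. By shift
invariance and induction, a point of $Z$ and a point of $M$ that agree on
$[n,n+k]$ then agree on $(-\infty,n+k]$. By the choice of $M$, there are
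arbitrarily large $n$ for which $z$ agrees on $[n,n+k]$ with a point of $M$. So
$z$ is a limit of points of $M$, and $z\in M$. By the pigeonhole principle, there
is $q\in[1,|\mathcal{B}|^{k+1}]$ such that $z$ and $\sigma^qz$ agree on $[n,n+k]$
for arbitrarily large $n$. Hence $\sigma^qz=z$, a contradiction.

Letting $k\to\infty$ along a subsequence, we get $a\in Z$ and $b\in M$ which
satisfy (i) and differ at $-1$. As $M$ is minimal, every word of $b$ occurs in $b$
arbitrarily far to the right. We can therefore choose $n_1,\ldots,n_r>l$
successively so that $\sigma^{n_s}b$ agrees with $b$ on
$[-l,\,l+n_1+\cdots+n_{s-1}]$. Let $n$ be a subsum and let $|i|\leq l$. Removing
the terms of $n$ one at a time, in decreasing order of index, shows that
$b_{i+n}=b_i$. Since $i+n\geq0$, we also have $a_{i+n}=b_{i+n}$. This proves (ii).
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{thm:lift}}

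Let $Y$ be the orbit closure of $(\eta_1,\ldots,\eta_m)$ and let
$\Lambda=\per(\eta_1)$, a lattice in $V$. For $2\leq j\leq m$, let $h_j\notin V$
be a period of $\eta_j$. The groups $\Lambda+\Z h_j$ have finite index in $\Z^d$,
so there is a vector $w\in H\setminus V$ belonging to all of them. Write
\begin{equation}\label{eq:w}
w=\lambda_j+t_jh_j,\qquad\lambda_j\in\Lambda,\quad t_j\in\Z\qquad(2\leq j\leq m).
\end{equation}
Translation by $w$ moves $\eta_1$ across $V$. On each other component, it has the
same effect as a translation that fixes $\eta_1$.

We first view $\eta_1$ as a sequence. Let $L$ be the linear form on $\R^d$ with
kernel $V$ and $L(w)=1$. Choose a set $D$ of representatives of the finitely many
cosets of $\Lambda+\Z w$ such that $0\leq L<1$ on $D$. Every point of $\Z^d$ is
uniquely of the form $u+\lambda+nw$ with $u\in D$, $\lambda\in\Lambda$ and
$n\in\Z$, and it lies in $H$ exactly when $n\geq0$. Encode a $\Lambda$-invariant
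configuration $x$ over the alphabet of $\eta_1$ by the sequence
\[
n\longmapsto(x_{u+nw})_{u\in D}.
\]
This encoding is a homeomorphism onto a full shift over a finite alphabet, and it
turns $T^{-w}$ into $\sigma$. The sequence encoding $\eta_1$ is not periodic,
since no multiple of $w$ is a period of $\eta_1$. Lemma~\ref{lem:pair} now gives
distinct $x,x'\in\orb{\eta_1}$ with $x|_H=x'|_H$ and with the following property:
\begin{itemize}
\item[$(*)$] for every finite $B\subset\Z^d$ and every $r\geq1$, there are
integers $n_1,\ldots,n_r$ such that $(T^{-nw}x)|_B=x'|_B$ for every subsum $n$ of
them.
\end{itemize}
By compactness, $x$ is the first coordinate of a point
$y=(x,y_2,\ldots,y_m)\in Y$. Note that $\Lambda\subset\per(x)$ and
$h_j\in\per(y_j)$.

Fix a finite set $B\subset\Z^d$ and colour each $g\in\Lambda$ by the tuple of
patterns
\[
\big((T^{-g}y_2)|_B,\ldots,(T^{-g}y_m)|_B\big).
\]
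There are finitely many colours. Take $r$ from Lemma~\ref{lem:vdw} and then
$n_1,\ldots,n_r$ from $(*)$. We obtain $g=g_B\in\Lambda$ and an integer $n$ such
that
\begin{equation}\label{eq:return}
(T^{-nw}x)|_B=x'|_B,\qquad
(T^{-g-n\lambda_j}y_j)|_B=(T^{-g}y_j)|_B\quad(2\leq j\leq m).
\end{equation}
Using $g\in\per(x)$ and \eqref{eq:w}, we compute two points of $Y$:
\begin{align*}
T^{-g}y&=(x,\ T^{-g}y_2,\ \ldots,\ T^{-g}y_m),\\
T^{-g-nw}y&=(T^{-nw}x,\ T^{-g-n\lambda_2}y_2,\ \ldots,\ T^{-g-n\lambda_m}y_m).
\end{align*}
By \eqref{eq:return}, the second agrees on $B$ with
$(x',T^{-g}y_2,\ldots,T^{-g}y_m)$.

Finally, let $B$ run through cubes exhausting $\Z^d$, and pass to a subsequence
along which each $T^{-g_B}y_j$ converges, say to $y_j^*$. The two points above
converge to $(x,y_2^*,\ldots,y_m^*)$ and $(x',y_2^*,\ldots,y_m^*)$. Both limits
lie in $Y$, as required. \qed

\subsection{Proof of Theorems \ref{thm:plane} and \ref{thm:main}}

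It suffices to prove Theorem~\ref{thm:main}. No component $\eta_i$ is fully
periodic: for $m=1$ this is assumed, and for $m\geq2$ such a component could be
absorbed into another one. Hence the periods of $\eta_i$ span a hyperplane $V_i$.
These hyperplanes are distinct, because a sum of two $V$-periodic configurations
is $V$-periodic.

We have already noted that (iii) implies (ii). If $V$ differs from every $V_i$,
choose periods $h_i\notin V$ of the $\eta_i$. The product of the $X^{h_i}-1$
annihilates $\eta$, so $V$ is expansive by Lemma~\ref{lem:easy}. Thus (ii) implies
(i). It remains to show that both half-spaces bounded by $V_1$ are nonexpansive,
the other indices being symmetric.

For $j\neq i$, choose a period $h_{ij}\notin V_i$ of $\eta_j$, and put
\[
\varphi_i=\prod_{j\neq i}(X^{h_{ij}}-1),\qquad
\theta_i=\varphi_i\eta=\varphi_i\eta_i.
\]
Each $\theta_i$ is finitary, with values in the subgroup $G_0$ generated by the
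values of $\eta$. So $\varphi_i$ annihilates the image of $\eta_i$ in
$(G/G_0)^{\Z^d}$. By Lemma~\ref{lem:poly}(i), the values of this image lie in a
finitely generated group. Since $G_0$ is finitely generated, the same is true of
the values of $\eta_i$. Replacing $G$ by a subgroup, which does not affect
minimality, we may therefore assume that $G$ is finitely generated.

\begin{claim}\label{claim}
The configuration $\theta_1$ is not fully periodic.
\end{claim}

\begin{proof}
If $m=1$, then $\theta_1=\eta$. Let $m\geq2$ and suppose that $\theta_1$ is fully
periodic. We shall show that
\begin{equation}\label{eq:absorb}
\eta_1=\zeta_2+\cdots+\zeta_m,\qquad
\text{where each $\zeta_j\in G^{\Z^d}$ is $V_j$-periodic.}
\end{equation}
Then $\eta=\sum_{j\geq2}(\eta_j+\zeta_j)$, contrary to minimality. The proof of
\eqref{eq:absorb} uses only that $\eta=\sum_j\eta_j$ is finitary, that each
$\eta_j$ is $V_j$-periodic, and that $\varphi_1\eta_1$ is fully periodic. These
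properties pass to the direct summands of $G$, so we may assume that $G$ is finite
or $G=\Z$. If $G$ is finite, then $\eta_1$ is fully periodic by
Lemma~\ref{lem:poly}(ii), and \eqref{eq:absorb} is clear.

Let $G=\Z$ and put $K_j=V_j\cap\Z^d$. Choose $N$ such that \eqref{eq:newton} holds
for $\eta_1$ and $NK_j\subset\per(\eta_j)$ for all $j$. Fix
$g\in\{0,\ldots,N-1\}^d$. Then $P(u)=(\eta_1)_{g+Nu}$ is a polynomial in $u$.
Consider a finitely supported function $\nu\colon\Z^d\to\Q$ whose sum over every
coset of $K_j$ is zero, for each $j\geq2$. For $n\in\Z$ and $j\geq 2$, the function
$u\mapsto(\eta_j)_{g+Nnu}$ is constant on the cosets of $K_j$. Therefore
\[
\sum_u\nu(u)P(nu)=\sum_u\nu(u)\,\eta_{g+Nnu}.
\]
The left side is a polynomial in $n$ and the right side is bounded, so both are
constant. Comparing $n=1$ with $n=0$ gives
$\sum_u\nu(u)P(u)=P(0)\sum_u\nu(u)=0$.

In other words, the linear functional $\nu\mapsto\sum_u\nu(u)P(u)$, defined on all
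finitely supported functions $\Z^d\to\Q$, vanishes on the kernel of the linear map
that records the sums of $\nu$ over the cosets of $K_2,\ldots,K_m$. Hence it
factors through that map. Evaluating at point masses, we get $P=f_2+\cdots+f_m$,
where $f_j\colon\Z^d\to\Q$ is constant on the cosets of $K_j$. Doing this for every
$g$, we obtain
\[
\eta_1=\chi_2+\cdots+\chi_m,\qquad\chi_j\in\Q^{\Z^d},\quad
NK_j\subset\per(\chi_j).
\]

It remains to make the summands integral. Fix $j\geq 2$ and, for each
$i\in\{1,\ldots,m\}\setminus\{j\}$, choose $u_i\in NK_i\setminus V_j$. The product
of the $X^{u_i}-1$ annihilates $\eta_1$ and every $\chi_i$ with $i\neq j$, so it
annihilates $\chi_j$. Lemma~\ref{lem:poly}(ii), applied over $\Q/\Z$, shows that
the fractional part $\chi_j-\lfloor\chi_j\rfloor$ is fully periodic. Thus
$\eta_1-\sum_{j\geq2}\lfloor\chi_j\rfloor$ is integer-valued and fully periodic.
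Adding it to $\lfloor\chi_2\rfloor$ yields \eqref{eq:absorb}.
\end{proof}

A finitely generated abelian group is residually finite. So there is a
homomorphism $\pi$ from $G$ to a finite abelian group which is injective on the
finite set of values taken by $\eta$ or $\theta_1$. By Claim~\ref{claim},
$\varphi_1(\pi\eta_1)=\pi\theta_1$ is not fully periodic. Hence $\pi\eta_1$ is not
fully periodic, and its periods span exactly $V_1$. For $j\geq2$, the configuration
$\pi\eta_j$ has the period $h_{1j}\notin V_1$.

Let $H$ be either half-space bounded by $V_1$, and apply Theorem~\ref{thm:lift} to
$\pi\eta_1,\ldots,\pi\eta_m$. Summing the coordinates is continuous and commutes
with translations. Therefore
\[
x+y_2+\cdots+y_m\quad\text{and}\quad x'+y_2+\cdots+y_m
\]
belong to $\orb{\pi\eta}$. They are distinct and agree on $H$. Since $\pi\eta$ is
$\eta$ with its letters renamed, $H$ is nonexpansive on $\orb{\eta}$. \qed

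\subsection{Proof of Theorem \ref{thm:counter}}

For $t\in\Z$, let $\rho_t=1$ if $t\geq1$ and $\rho_t=0$ otherwise. We begin with a
planar configuration in which every row determines its neighbours by a local rule,
although every cell records on which side of a fixed horizontal line it lies.

\begin{lemma}\label{lem:squad}
There is $\xi\in\{0,\ldots,63\}^{\Z^2}$ such that $\rho_t$ is a function of the
letter $\xi_{(c,t)}$, and there are maps $F_+$ and $F_-$ with
\[
\xi_{(c,t\pm1)}=F_\pm\big(\xi_{(c-3,t)},\ldots,\xi_{(c+3,t)}\big)
\qquad\text{for all }(c,t)\in\Z^2.
\]
\end{lemma}

\begin{proof}
For $t\geq1$, let $q=q(t)$ be the least power of two greater than $t$, so that
$1\leq q-t\leq q/2$. For $v\in\{\pm1,\pm3\}$, define
\[
A_v(t)=q+v(q-t)+2q\Z.
\]
One may think of $A_v(t)$ as the positions at time $t$ of signals of velocity $-v$.
For $t\leq0$, put $A_v(t)=A_v(1-t)$. Let $E=\{2^s(4n+1):s\geq0,\ n\in\Z\}$. The
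letter $\xi_{(c,t)}$ consists of six bits: four record whether $c\in A_v(t)$, one
records whether $c\in E$, and the last is $\rho_t$.

Let $t\geq1$ and put
\[
C(t)=\big(A_1(t)\cap A_{-3}(t)\big)\cup\big(A_{-1}(t)\cap A_3(t)\big).
\]
Each of the two intersections is non-empty exactly when $2q$ divides $4(q-t)$,
that is, when $t=q/2$ is a power of two (possibly $1$). In that case
\begin{equation}\label{eq:nodes}
A_{-1}(t)=A_3(t)=t+4t\Z,\qquad A_1(t)=A_{-3}(t)=3t+4t\Z,
\end{equation}
and $C(t)=t+2t\Z$. It follows that, for any $c$,
\begin{equation}\label{eq:detect}
t=1\iff|C(t)\cap[c,c+3]|=2.
\end{equation}

For $t\geq2$, we have
\begin{equation}\label{eq:down}
A_v(t-1)=\big(A_v(t)\cup C(t)\big)+v.
\end{equation}
Indeed, if $t$ is not a power of two, then $C(t)=\emptyset$ and $q(t-1)=q(t)$. If
it is, then $A_v(t)\subset C(t)$ and $A_v(t-1)=t+v+2t\Z$.

For $t\geq1$, put $B_v=A_v(t)-v$ and $M=B_1\cap B_{-1}$. Then
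\begin{equation}\label{eq:up}
A_v(t+1)=
\begin{cases}
B_v\setminus(M\setminus E)&\text{if }v\in\{-1,3\},\\
B_v\setminus(M\cap E)&\text{if }v\in\{1,-3\}.
\end{cases}
\end{equation}
Indeed, $M\neq\emptyset$ exactly when $2q$ divides $2(q-t-1)$, that is, when
$t+1=q$. If $t+1<q$, then $A_v(t+1)=B_v$. If $t+1=q$, then every $B_v$ equals
$M=q+2q\Z$. In this case $M\cap E=q+4q\Z$ and $M\setminus E=3q+4q\Z$, so
\eqref{eq:up} follows from \eqref{eq:nodes} applied to $t+1$.

The formulas \eqref{eq:detect}, \eqref{eq:down} and \eqref{eq:up} are local, of
radius at most $3$, and their form does not depend on $t$. Suppose we are given
seven consecutive letters of row $t$. We first read $\rho_t$. If $\rho_t=1$, then
\eqref{eq:up} gives the middle letter of row $t+1$, and \eqref{eq:detect} tells us
whether $t=1$. If $t\geq2$, then \eqref{eq:down} gives the middle letter of row
$t-1$; if $t=1$, that letter is obtained by flipping the last bit. If $\rho_t=0$,
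the same rules apply with the two directions exchanged, by the symmetry
$t\mapsto1-t$. This defines $F_+$ and $F_-$.
\end{proof}

Let $n=d-k$, so that $2\leq n<d$, and let $e_1,\ldots,e_d$ be the standard basis.
Define $W=\{g\in\R^d:g_1=\cdots=g_n=0\}$ and
\[
\eta_g=\sum_{i=1}^{n}64^{\,i-1}\,\xi_{(g_d,g_i)}
\;+\;64^{\,n}\rho_{g_1}\cdots\rho_{g_n}\qquad(g\in\Z^d).
\]
Each of the first $n$ terms depends on two coordinates only, so it is
$(d-2)$-periodic. The last term is $W$-periodic. All terms are finitary, which
proves (i).

For (ii), let $\Delta=(X^{e_1}-1)\cdots(X^{e_n}-1)$. Since $n\geq2$, this
polynomial annihilates each of the first $n$ terms. Hence $\Delta\eta$ is a
non-zero multiple of a translate of the indicator function $\mathbf{1}_W$ of
$W\cap\Z^d$. Suppose that every component of some periodic decomposition of $\eta$
has a period $h_j\notin W$. Then $\psi=\prod_j(X^{h_j}-1)$ annihilates $\eta$, and
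so it annihilates $\mathbf{1}_W$. But the values of $\psi\mathbf{1}_W$ are the
coefficients of $\psi(x_1,\ldots,x_n,1,\ldots,1)$. This is a product of non-zero
Laurent polynomials over $\Z$, so it is non-zero, a contradiction.

For (iii), let $1\leq i\leq n$. The base $64$ digits of the numbers
$\eta_{g+se_d}$, $|s|\leq3$, give all the letters $\xi_{(g_d+s,g_j)}$ with
$1\leq j\leq n$. By Lemma~\ref{lem:squad}, these determine $\xi_{(g_d,g_i\pm1)}$,
$\rho_{g_i\pm1}$ and every $\rho_{g_j}$. Thus they determine $\eta_{g\pm e_i}$, by a
rule that does not depend on $g$. The same rule then holds at every point of
$\orb{\eta}$. Since $e_d\in W$, two points of $\orb{\eta}$ that agree on a coset of
$W\cap\Z^d$ also agree on its translates by $\pm e_1,\ldots,\pm e_n$. By induction,
two points that agree on $W\cap\Z^d$ are equal. \qed

\begin{remark}
Lemma~\ref{lem:squad} also shows that the periodicity of $\eta_2,\ldots,\eta_m$
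cannot be dropped from Theorem~\ref{thm:lift}, even for $d=2$. Take
$(\eta_1)_{(c,t)}=\rho_t$ and $\eta_2=\xi$. The periods of $\eta_1$ span the
horizontal line, and yet this line is expansive on the orbit closure of
$(\eta_1,\eta_2)$.
\end{remark}

\end{document}
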